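\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\F{\mathbb F_2}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\H{\mathbb H}
\def\RP{\mathbb{RP}}
\def\CP{\mathbb{CP}}
\def\HP{\mathbb{HP}}
\def\MS{\mathrm{MSpin}}
\def\BS{B\mathrm{Spin}}
\def\Sq{\mathrm{Sq}}
\def\ad{\mathrm{ad}}
\def\Hom{\mathrm{Hom}}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\<{\langle}
\def\>{\rangle}

\title{Fixed Point Free Circle Actions and\\ Torsion in Spin Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{Bott}, Bott showed that a circle action without fixed points forces all Pontryagin numbers to vanish. We prove that in spin cobordism there is no other obstruction. Every closed spin manifold with vanishing Pontryagin numbers is spin cobordant to the mapping torus of an involution. No multiple of the manifold has to be taken.

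The proof uses bundles of quaternionic projective spaces. We first establish a non-vanishing theorem for their characteristic numbers. The bundle transfer and the Anderson--Brown--Peterson splitting then show that these bundles account for all of the torsion.
\end{abstract}

\section{Introduction}

Let $M$ be a closed spin manifold with a smooth circle action. If no point is fixed by the whole circle, then the action is generated by a nowhere zero Killing field of an invariant metric. By Bott's theorem \cite{Bott} the Pontryagin numbers of $M$ vanish. Equivalently, $[M]$ has finite order in the spin cobordism ring $\Omega=\Omega_*^{\mathrm{Spin}}$. The question is which torsion classes arise in this way.

The simplest actions of this kind come from involutions. For an involution $\tau$ of a closed manifold $X$, the \emph{mapping torus} is
$$\Gamma(X,\tau)=(S^1\times X)\big/\big((z,x)\sim(-z,\tau x)\big).$$
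It fibres over the circle with structure group $\Z/2$. Rotation of $z$ gives it a circle action whose isotropy groups have order one or two. The study of cobordism classes through such fibrations begins with the following result.

\medskip\noindent
{\bf Theorem} (Conner--Floyd, 1965, \cite{CF}). {\em An unoriented cobordism class contains a manifold fibred over the circle if and only if its Euler characteristic is even.}
\medskip

In the oriented case, Burdick \cite{Bur} showed that a bundle over the circle with compact Lie structure group represents a torsion class. The oriented torsion can be reached through Wall's generators \cite{Wall}, which are built from mapping tori of involutions. For the equivariant cobordism of fixed point free oriented actions see Ossa \cite{Ossa}.

For spin manifolds, Atiyah and Hirzebruch \cite{AH} showed that a non-trivial circle action forces $\hat A=0$. They also showed that if $\hat A(M)=0$, then some multiple of $M$ is cobordant to a manifold with such an action. Wiemeler \cite{Wi} studies circle equivariant spin cobordism with $2$ inverted. Passing to a multiple or inverting $2$ removes the torsion, which is the subject of our question. The torsion is known additively from Anderson, Brown and Peterson \cite{ABP}, but their description does not supply manifolds. Stolz \cite{St} represents the kernel of the $\alpha$-invariant by $\HP^2$-bundles. Their structure group $PSp(3)$ has trivial centre, so they come with no circle action. To our knowledge the question has remained open for spin manifolds.

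We begin with a statement on characteristic numbers. An \emph{involutive family} is a bundle whose fibre is the mapping torus of a suitable involution of $\HP^m$, and whose vertical tangent bundle is spin; see Definition \ref{family}. Let $s_k$ be the $k$-th Newton polynomial in the Stiefel--Whitney classes.

\medskip\noindent
{\bf Theorem \ref{nonvanishing}} (Non-Vanishing Theorem). {\em Suppose that $k$ has at least three ones in its binary expansion, that $k\ne14$, and that $k+1$ is not a power of $2$. Then there is an involutive family for which the fibre integral of $s_k$ of the vertical tangent bundle is non-zero.}
\medskip

This gives enough classes in the homology of the spin cobordism spectrum to answer the question in every dimension.

\medskip\noindent
{\bf Theorem \ref{main}.} {\em For a closed spin manifold $M$ of positive dimension the following are equivalent.
\begin{enumerate}
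\item All Pontryagin numbers of $M$ vanish.
\item $M$ is spin cobordant to the mapping torus of an involution.
\item $M$ is spin cobordant to a manifold with a fixed point free circle action.
\end{enumerate}
If $\dim M\ge2$, the involution in (2) can be taken non-trivial, on a connected manifold.}
\medskip

The strategy of detecting generators of $H_*\MS$ by the bundle transfer is due to Stolz \cite{St}, and we use his theorem on $\MS$-module spectra. The additional requirement here is that every bundle contains a circle direction along which the holonomy is an involution. To pass from homology to manifolds we smash with a finite spectrum of Davis and Mahowald \cite{DM}, a standard device for making such theories Eilenberg--MacLane.

Sections \ref{tori}--\ref{transfer} contain the background. The Non-Vanishing Theorem is proved in \S\ref{secnon}. The two kinds of torsion seen by Stiefel--Whitney numbers are realized in \S\ref{secjoker} and \S\ref{secem}, and the main theorem follows in \S\ref{secmain}. Homology and cohomology have coefficients in $\F$ unless stated otherwise.

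\section{Mapping Tori of Involutions}\label{tori}

The tangent bundle of $\Gamma(X,\tau)$ is the sum of a trivial line and the tangent bundle along $X$. A spin structure on $\Gamma(X,\tau)$ therefore amounts to a spin structure on $X$ together with a lift $\tilde\tau$ of $\tau$ to it. With this convention, a point with $\tilde\tau=1$ gives the non-bounding circle, whose class is $\eta\in\Omega_1$.

\begin{defn}
Let $\M\subset\Omega$ be the set of classes of spin mapping tori $\Gamma(X,\tau)$ for which $\tilde\tau^2=1$ and the fixed set of $\tau$ is nowhere dense.
\end{defn}

\begin{lem}\label{ideal}
\begin{enumerate}
\item $\M$ is an ideal, consists of torsion classes, and contains $\eta$.
\item Suppose that every component of $X$ contains a fixed point, and that all components of the fixed set have positive codimension divisible by $4$. Then $\Gamma(X,\tau)$, with any spin structure, represents a class in $\M$.
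\item In degrees at least $2$, every class in $\M$ has a representative with $X$ connected.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may take disjoint unions, reverse the orientation of $X$, and multiply $X$ by a spin manifold, so $\M$ is an ideal. A mapping torus is doubly covered by $S^1\times X$, so its Pontryagin numbers vanish. The exchange of two points, with a lift of square $1$, gives the non-bounding circle.

(2) The map $\tilde\tau^2$ covers the identity, so it is $\pm1$ on each component. At a fixed point of codimension $4l$ the lift is a Clifford product $\pm e_1\cdots e_{4l}$, which has square $1$.

(3) We may assume $X\neq\emptyset$, by adding two exchanged spheres. Let $X_0$ be the complement of the fixed set. Since $\tilde\tau^2=1$, the quotient $X_0/\tau$ is spin. Choose $p,q\in X_0$ in different components of $X$, with $q\ne\tau p$. Attach a $1$-handle to $X\times[0,1]$ joining $p$ to $q$, and a second one joining $\tau p$ to $\tau q$, so that $\tau$ extends and exchanges them. In the quotient this is a single oriented $1$-handle, and the spin structure extends over it. Hence the spin structure and $\tilde\tau$ extend over both handles. The mapping torus of this trace is a spin cobordism, and the new fibre has fewer components. Now repeat.
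\end{proof}

\section{The Homology of the Spin Cobordism Spectrum}\label{homology}

Let $A$ be the Steenrod algebra and $A(1)$ the subalgebra generated by $\Sq^1$ and $\Sq^2$. The top class of $A(1)$ has degree $6$ and is
$$\theta=\Sq^2\Sq^1\Sq^2\Sq^1=\Sq^1\Sq^2\Sq^1\Sq^2 .$$
We let $\Sq^1$ and $\Sq^2$ act on homology by their transposes. This is an action of $A(1)$ which lowers degrees and satisfies the Cartan formula. We identify the rings $H_*\MS$ and $H_*\BS$ by the Thom isomorphism, which commutes with $A(1)$. By Thomas \cite{Th}, $H^*\BS$ is a quotient of $H^*BSO$ and
\begin{equation}\label{thomas}
H^*\BS=\F[\,w_k : k\ge4,\ k\ne2^j+1\,].
\end{equation}

Let $J$ run over the partitions with all parts at least $2$, including the empty one, and let $|J|$ be the sum of the parts. Put $n_J=4|J|$ if $|J|$ is even and $n_J=4|J|-2$ if $|J|$ is odd.

\begin{thm}[Anderson--Brown--Peterson \cite{ABP}]\label{abp}
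The ring $\Omega$ has no odd torsion, and there is a $2$-local equivalence
$$\MS\simeq\bigvee_J ko\<n_J\>\ \vee\ \bigvee_i\Sigma^{d_i}H\F .$$
The cohomology of each summand is a cyclic $A$-module. For $|J|$ even, the projection to $ko\<n_J\>$ induces on $\pi_{4|J|}$ the Pontryagin number $p_J$, up to sign.
\end{thm}

We call the bottom homotopy classes of the summands $ko\<n_J\>$ with $|J|$ odd the \emph{joker classes}. We call the elements in the span of the bottom classes of the summands $\Sigma^{d_i}H\F$ the \emph{Eilenberg--MacLane classes}. The homotopy groups of $ko$ give the following consequences.
\begin{itemize}
\item[(A)] Every element of $H_*\MS$ annihilated by all positive Steenrod operations is the Hurewicz image of a spin manifold.
\item[(B)] The torsion of $\Omega$ is generated by $\eta\Omega$, the joker classes and the Eilenberg--MacLane classes. A torsion class with zero Hurewicz image lies in $\eta\Omega$.
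\item[(C)] The Hurewicz image of an Eilenberg--MacLane class lies in $\theta\cdot H_*\MS$, because this holds for the bottom class of $H_*H\F$.
\end{itemize}

Recall that $H_*ko=\F[\zeta_1^4,\zeta_2^2,\zeta_3,\zeta_4,\dots]$, where $\zeta_j$ has degree $2^j-1$.

\begin{thm}[Stolz {\cite[\S5, Corollary 5.5]{St}}]\label{stolz}
The ring homomorphism $H_*\MS\to H_*ko$ has a section $\sigma$ compatible with products and Steenrod operations. Let $Y$ be an $\MS$-module spectrum whose homology is bounded below and of finite type, and put
$$\overline{H_*Y}=\F\otimes_{H_*ko}H_*Y .$$
Then the inclusion of the dual of $\overline{H_*Y}$ in $H^*Y$ induces an isomorphism, natural for module maps,
$$A\otimes_{A(1)}\big(\overline{H_*Y}\big)^*\cong H^*Y .$$
\end{thm}

We have stated the dual of the comodule version in \cite{St}. Put
$$N=\overline{H_*\MS}.$$
This is a commutative algebra with an action of $A(1)$. Let $h:\Omega\to N$ be the Hurewicz homomorphism followed by the projection. By Theorem \ref{stolz}, the projection identifies the $A$-invariants of $H_*\MS$ with the $A(1)$-invariants of $N$. So $h(x)=0$ exactly when the Stiefel--Whitney numbers of $x$ vanish. By (A), the image of $h$ consists of all $A(1)$-invariants of $N$.

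Dividing the Poincar\'e series of (\ref{thomas}) by that of $H_*ko$ gives $1+t^8+t^{10}+\cdots$ for $N$. In particular
\begin{equation}\label{low}
N_9=0,\qquad N_{10}\cong\F .
\end{equation}

Let $K$ be the set of integers with at least three ones in their binary expansion, and let
$$K'=\{k\in K : k\ne14,\ k\ne2^j-1\}.$$
Let $C\subset H_*\MS$ be the image of $H_*MSU$, and $\bar C$ its image in $N$. These are evenly graded subalgebras, stable under $A(1)$. The next lemma is a form of the known description of $H_*\MS$ (compare \cite{GP}). We include a proof.

\begin{lem}[Generators]\label{generators}
For each $k\in K'$ let $e_k\in H_k\MS$ satisfy $\<s_k,e_k\>=1$. Let $I\subset N$ be the ideal generated by the images of the $e_k$. Then there is $e_{14}\in N_{14}$ such that
$$N=I+\bar C+e_{14}\bar C .$$
\end{lem}

\begin{proof}
We work in $H_*\BS\subset H_*BSO$. The map $H^*BSO\to H^*BSU$ sends $w_{2i}$ to $c_i$ and kills the $w_{2i+1}$. After identifying $c_i$ with $w_i$, it is the dual of the squaring map of $H_*BSO$. Hence $H_*BSU$ injects, and $C$ is the set of squares in $H_*BSO$.

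Let $\Lambda$ be the quotient of $H_*\BS$ by the ideal generated by the positive part of $C$. It is a connected Hopf algebra in which all elements of positive degree square to zero. By Borel's structure theorem it is an exterior algebra. Moreover $H_*\BS$ is free over its Hopf subalgebra $C$ (see \cite{MM} for both facts). So by (\ref{thomas}) the Poincar\'e series of $\Lambda$ is
$$\prod_{k\in K\ \mathrm{odd}}(1-t^k)^{-1}=\prod_{k\in K}(1+t^k).$$
Thus $\Lambda$ has exactly one generator in each degree $k\in K$. As a $C$-module, $H_*\BS$ is spanned by the square-free monomials in any lifts of these generators.

The class $s_k$ is primitive, so it vanishes on products and on the positive part of $C$. For $k\in K'$ we may therefore use $e_k$ as the lift. For $k=2^j-1$ with $j\ge3$, the element $\sigma(\zeta_j)$ is indecomposable, because its image in $H_*ko$ is. It remains indecomposable in $\Lambda$, since $C$ is evenly graded. We use it as the lift, and it maps to zero in $N$. The only degree left is $14$.
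\end{proof}

\section{The Bundle Transfer}\label{transfer}

Let $E\to B$ be a bundle over a CW complex of finite type, with compact Lie structure group and closed $d$-dimensional fibre. Suppose that the vertical tangent bundle $T_vE$ has a spin structure. The fibrewise Pontryagin--Thom construction gives a map
$$t:\Sigma^dB_+\to\MS ,$$
and hence a module map $\MS\wedge\Sigma^dB_+\to\MS$. On homotopy groups, the module map sends a spin manifold $g:V\to B$ to the class of $g^*E$. On homology, $\<s_k,t_*b\>$ is the value on $b$ of the fibre integral of $s_k(T_vE)$. See \cite{St}, or \cite[\S3]{Fu} for a detailed account of the transfer.

\begin{defn}\label{family}
Let $\tau$ be an involution of $\HP^m$ whose fixed set is non-empty and has components of positive codimension divisible by $4$. Let $P\to B$ be an $\HP^m$-bundle whose compact structure group commutes with $\tau$. The bundle $E=\Gamma(P,\tau)\to B$ is an \emph{involutive family} if $T_vE$ is spin.
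\end{defn}

For an involutive family we have $g^*E=\Gamma(g^*P,\tau)$. By Lemma \ref{ideal}(2), the image of its transfer on homotopy groups lies in $\M$.

\begin{prop}[Lifting]\label{lifting}
Let $I\subset N$ be an ideal generated by images of classes $t_*b$ coming from involutive families. Then $\theta I\subset h(\M)$.
\end{prop}

\begin{proof}
We work $2$-locally. By \cite{DM} there is a finite spectrum $A_1$ whose cohomology is a free $A(1)$-module on one generator of degree $0$. Let $q:A_1\to S^6$ be the projection to the top cell.

Let $Y$ be a module spectrum of finite type as in Theorem \ref{stolz}, and let $D$ be the dual of $\overline{H_*Y}$. Then
$$H^*(Y\wedge A_1)\cong A\otimes_{A(1)}\big(D\otimes A(1)\big).$$
The module $D\otimes A(1)$ is free over $A(1)$ on $D\otimes1$. So $H^*(Y\wedge A_1)$ is a free $A$-module, and $Y\wedge A_1$ is a wedge of suspensions of $H\F$. Its homotopy classes correspond to $A(1)$-linear maps $\phi:D\otimes A(1)\to\F$. Restricting $\phi$ to $D\otimes1$ gives an isomorphism
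$$\pi_*(Y\wedge A_1)\cong\overline{H_*Y},$$
natural for module maps. If $\chi$ is the antipode, then $\phi(f\otimes a)=\phi(\chi(a)f\otimes1)$, and $\chi(\theta)=\theta$. Hence, if a homotopy class corresponds to $z\in\overline{H_*Y}$, its image under $1\wedge q$ has Hurewicz image $\theta z$ in $\overline{H_*Y}$.

Now let $z\in I$. It involves only finitely many families. Let $Y$ be the wedge of the corresponding spectra $\MS\wedge\Sigma^dB_+$, with the transfer $T:Y\to\MS$. Then $z$ is the image of some $\tilde z\in\overline{H_*Y}$. The class $y=(1\wedge q)_*\tilde z\in\pi_*Y_{(2)}$ satisfies $h(T_*y)=\theta z$. An odd multiple of $y$ is an integral class, and its transfer lies in $\M$.
\end{proof}

\section{Non-Vanishing Theorem}\label{secnon}

We regard $\HP^m$ as the space of right quaternionic lines in $\H^{m+1}$. The group $Sp(1)$ acts by left scalar multiplication, with $-1$ acting trivially. The diagonal matrices with entries $\pm1$ commute with this action. So $SO(3)\times(\Z/2)^{m+1}$ acts on $\HP^m$.

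An oriented $3$-plane bundle $W$ and real line bundles $L_0,\dots,L_m$ over a space $Z$ therefore determine an $\HP^m$-bundle $p:E\to Z$. Let $\T$ be its vertical tangent bundle, and put
$$t_2=w_2(W),\quad t_3=w_3(W),\quad \ell_i=w_1(L_i),\quad q_i=\ell_i^4+t_2\ell_i^2+t_3\ell_i .$$

\begin{lem}[Vertical Tangent Bundle]\label{vertical}
There is a class $u\in H^4E$ which restricts to the generator on each fibre and satisfies $\prod_i(u+q_i)=0$. There is a stable isomorphism $\T\oplus W'\cong\xi_0\oplus\dots\oplus\xi_m$, where
$$w(\xi_i)=1+t_2+t_3+(u+q_i),\qquad w(W')=1+t_2+t_3 .$$
In particular $\T$ is spin if $m$ is even.
\end{lem}

\begin{proof}
Let $\gamma$ be the tautological line bundle over $\HP^m$, and let $\xi=\Hom_{\H}(\gamma,\H)$. We let $Sp(1)$ act on the target $\H$ by left multiplication, and the diagonal matrices act on it trivially. Then $-1\in Sp(1)$ acts trivially on $\xi$, so $\xi$ defines an oriented $4$-plane bundle over $E$. Put $u=w_4(\xi)$. It restricts to the generator on each fibre.

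The vertical tangent bundle is induced from $\Hom_{\H}(\gamma,\gamma^\perp)$. Adding $\Hom_{\H}(\gamma,\gamma)=\R\oplus\ad\,\gamma$ gives $\Hom_{\H}(\gamma,\H^{m+1})$. Thus
$$\T\oplus\R\oplus W'\cong\bigoplus_i\xi_i,\qquad W'=\ad\,\gamma,\quad \xi_i=\xi\otimes L_i .$$
The structure group of $\xi$ acts on $\H$ by left and right multiplications. So the two bundles $\Lambda^2_\pm\xi$ are $p^*W$ and $W'$. An oriented $4$-plane bundle has the same $w_2$ as its $\Lambda^2_\pm$, and $w_3=\Sq^1w_2$ for oriented bundles. This gives $w(W')$ and $w(\xi)=1+t_2+t_3+u$.

Tensoring $\xi$ with $L_i$ leaves $w_1,w_2,w_3$ unchanged and adds $q_i$ to $w_4$. The sum of the $\xi_i$ contains a trivial line, so its top class $\prod_i(u+q_i)$ vanishes. Finally $w_1(\T)=0$ and $w_2(\T)=m\,t_2$.
\end{proof}

\begin{thm}[Non-Vanishing Theorem]\label{nonvanishing}
For each $k\in K'$ there is an involutive family $E\to B$ for which the fibre integral of $s_k(T_vE)$ is non-zero. Consequently there is $b\in H_*B$ with $\<s_k,t_*b\>=1$.
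\end{thm}

\begin{proof}
We take $m$ even and $Z=\RP^1\times B$, with the holonomy around $\RP^1$ an involution $\tau$. Then $E=\Gamma(P,\tau)$, where $P$ is the restriction of $E$ to a copy of $B$. The vertical tangent bundle of $E\to B$ is $\R\oplus\T$, which is spin. Let $a$ generate $H^1\RP^1$. The fibre integral along $E\to B$ is the coefficient of $a$ in the fibre integral $p_!$ along $p$. We proceed in four steps.

\begin{enumerate}
\item {\bf A formula for $p_!s_k(\T)$.} Write $w(z)=\sum w_iz^i$ for the total Stiefel--Whitney class of a bundle. Newton's identity is $\sum_ks_kz^k=zw'(z)/w(z)$. For $\xi_i$ it gives
$$\sum_ks_k(\xi_i)z^k=\frac{t_3z^3}{1+t_2z^2+t_3z^3+(u+q_i)z^4}.$$
Let $\phi_{k,c}\in\F[t_2,t_3]$ be the coefficient of $z^{k-4c-3}$ in $(1+t_2z^2+t_3z^3)^{-c-1}$. The class $s_k$ is additive, and $s_k(W')$ comes from $Z$. Therefore
\begin{equation}\label{formula}
p_!s_k(\T)=t_3\sum_{c\ge0}\phi_{k,c}\;p_!\Big(\sum_{i=0}^m(u+q_i)^c\Big).
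\end{equation}
Here $p_!u^c=0$ for $c<m$ and $p_!u^m=1$.

If $k=4c+3+2i+3l$, the coefficient of $t_2^it_3^l$ in $\phi_{k,c}$ is $(c+i+l)!/(c!\,i!\,l!)$ modulo $2$. It is non-zero exactly when no two of $c,i,l$ have a common binary digit.

\item {\bf The choice of $c$.} Write $k=2^nk'$ with $k'$ odd, so that $k'\in K$.

If $k'=2^j-1$, put $c'=2^{j-2}-1$ and $i'=0$. Otherwise $k'\ne2^j\pm1$, so $\kappa=(k'-3)/2$ is not of the form $2^j-1$ or $2^j-2$. Hence $\kappa$ has a zero binary digit in some position $r\ge1$ below its leading digit. Put $c'=2^r$ and $i'=\kappa-2^{r+1}$.

In both cases $k'=4c'+2i'+3$, and $c',i'$ have no common binary digit. The numbers
$$c=2^nc',\qquad i=2^ni',\qquad l=2^n-1$$
then satisfy the conditions at the end of Step 1. So $t_2^it_3^l$ occurs in $\phi_{k,c}$.

If $k\in K'$ is odd, then $c\ge2$ is even and $l=0$. If $k\in K'$ is even, then $c$ is even and $c\ge4$, because $c=2$ happens only for $k=14$.

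\item {\bf Odd $k$.} Take $m=c$ and $B=\RP^\infty$, and let $\beta$ generate $H^1B$. Let all $L_i$ be trivial. Let the holonomies around $\RP^1$ and $\RP^\infty$ be left multiplication by the quaternions $\mathbf i$ and $\mathbf j$. These are commuting involutions of $\HP^m$. The fixed set of $\tau=\mathbf i$ is $\CP^m$, whose codimension $2m$ is divisible by $4$. So we have an involutive family.

The bundle $W$ is the sum of the line bundles with classes $a$, $\beta$ and $a+\beta$. Since $a^2=0$, we get $t_2=a\beta+\beta^2$ and $t_3=a\beta^2$. Also $u^{m+1}=0$, so only the term with index $m$ survives in (\ref{formula}). As $t_3^2=0$,
$$p_!s_k(\T)=t_3\,\phi_{k,m}=t_3t_2^i=a\beta^{2i+2}.$$
The coefficient of $a$ is non-zero.

\item {\bf Even $k$.} Take $m=c-2$, which is even and at least $2$. Let $B=\RP^1\times BSO(3)$, let $W$ be the universal bundle, and let $\beta$ be the degree one class of this second circle. Choose $\ell_0=a$, $\ell_1=\beta$, and the other $L_i$ trivial. Then $\tau=\mathrm{diag}(-1,1,\dots,1)$. Its fixed set is a point together with $\HP^{m-1}$, so we again have an involutive family.

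Now $q_0=t_3a$ and $q_1=t_3\beta$ have square zero, and
$$u^{m-1}(u+q_0)(u+q_1)=0.$$
The class $p_!\sum_i(u+q_i)^{c''}$ is a homogeneous polynomial of degree $c''-m$ in $q_0$ and $q_1$. It can involve $a\beta$ only when $c''=m+2=c$. Since $m$ and $c$ are even,
$$\sum_i(u+q_i)^c=(m+1)u^c+c\,(q_0+q_1)u^{c-1}=u^{m+2}.$$
The relation above gives $u^{m+2}=q_0q_1u^m$, so $p_!u^{m+2}=t_3^2a\beta$. By (\ref{formula}), the coefficient of $a\beta$ in $p_!s_k(\T)$ is $t_3^3\phi_{k,c}$. This is non-zero in $H^*BSO(3)=\F[t_2,t_3]$. \qedhere
\end{enumerate}
\end{proof}

\section{The Joker Classes}\label{secjoker}

For $j\ge1$ let $M_j$ be the $\HP^{2j}$-bundle over the torus $\RP^1\times\RP^1$ with holonomies $\mathbf i$ and $\mathbf j$. It has dimension $8j+2$ and is spin by Lemma \ref{vertical}. We fix a spin structure. As in Step 3 above, $M_j$ is the mapping torus of an involution with fixed set of codimension $4j$. So $[M_j]\in\M$.

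On the torus, $t_2$ is the top class and $t_3=0$. For $j=1$, Lemma \ref{vertical} gives $w(M_1)=(1+u+ut_2)(1+u^2)$. Hence
\begin{equation}\label{ten}
w_4w_6[M_1]=1 .
\end{equation}

We shall detect joker classes by Pontryagin numbers modulo $2$, taken two degrees higher. Let $\Pi$ be the algebra dual to the Hopf algebra $\F[p_2,p_3,\dots]$. Here $p_l$ has weight $l$, and the coproduct is $\Delta p_l=\sum p_i\otimes p_{l-i}$ with $p_0=1$ and $p_1=0$. On $\BS$ the class $p_1$ is even, and the Whitney formula holds modulo torsion. So Pontryagin numbers modulo $2$ define a ring homomorphism
$$\rho:H_{4*}(\BS;\Z)\to\Pi_* .$$
Since $p_l\equiv w_{2l}^2$, the map $\rho$ depends only on the reduction modulo $2$. We apply it to spin manifolds through their Hurewicz images.

\begin{lem}\label{middle}
For each $j\ge1$ there is $u_j\in H_{8j+4}\MS$ with the following properties.
\begin{enumerate}
\item $u_j$ is the reduction of an integral class. In particular $\Sq^1u_j=0$.
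\item $\Sq^2u_j$ is the Hurewicz image of $[M_j]$.
\item For $n$ odd, $\Pi_n$ is spanned by the products $\rho(u_j)\rho(v)$ with $v\in\Omega_{4n-8j-4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m=2j$. Let $t$ be the transfer of the $\HP^m$-bundle over $BSO(3)$ with all $L_i$ trivial. Map $\CP^2$ to $BSO(3)$ by the bundle $\R\oplus\mathcal O(1)$, and put $u_j=t_*[\CP^2]$. Then (1) holds.

Since $t_2^2[\CP^2]=1$, the class $\Sq^2[\CP^2]$ generates $H_2BSO(3)\cong\F$. So does the class of the torus used for $M_j$. The torus has trivial tangent bundle, so the Hurewicz image of $[M_j]$ is $t_*$ of this generator. This proves (2).

For (3), let $S_i$ be the $i$-th Newton polynomial in the Pontryagin classes. Over $\CP^2$ we have $t_3=0$ and $t_2^3=0$. Modulo $2$, the total Pontryagin classes of $\xi$ and $W'$ are $1+t_2^2+u^2$ and $1+t_2^2$. Newton's identity gives $S_{m+1}(\xi)=t_2^2u^m$ and $S_{m+1}(W')=0$. Hence
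$$S_{m+1}(\T)=(m+1)\,t_2^2u^m ,$$
which evaluates to $1$ on the total space. Since $S_{m+1}$ is primitive, $\rho(u_j)$ is indecomposable in $\Pi_{2j+1}$.

A primitive element of odd weight in $\F[p_2,p_3,\dots]$ is indecomposable, since a decomposable primitive is a square \cite{MM}. Dually, the indecomposables of $\Pi$ have dimension at most one in each odd weight, and they vanish in weight $1$. So every element of odd weight is a combination of the $\rho(u_j)$ with coefficients of even weight. By the last assertion of Theorem \ref{abp}, every element of even weight has the form $\rho(v)$ with $v\in\Omega$.
\end{proof}

\begin{prop}\label{joker}
Every torsion class of $\Omega$ is the sum of an element of $\M$ and an Eilenberg--MacLane class.
\end{prop}

\begin{proof}
By (B) and Lemma \ref{ideal}(1), only degrees $4n-2$ with $n\ge3$ odd need attention. Let $Q$ be the quotient of $\Omega_{4n-2}$ by the multiples of $\eta$ and the Eilenberg--MacLane classes. It has a basis of joker classes, indexed by the $J$ with $|J|=n$. So $\dim Q=\dim\Pi_n$.

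To a tuple of classes $v_j\in\Omega_{4n-8j-4}$ we assign
$$x=\sum_j[M_j]\,v_j\in\M,\qquad U=\sum_ju_jv_j\in H_{4n}\MS ,$$
where $v_j$ in the second sum denotes the Hurewicz image. Then $\Sq^1U=0$, and $\Sq^2U$ is the Hurewicz image of $x$. We claim that $\rho(U)=0$ whenever $x$ vanishes in $Q$.

Indeed, in that case (C) gives $\Sq^2U=\theta z$ for some $z\in H_*\MS$. The class
$$U'=U+\Sq^1\Sq^2\Sq^1z$$
is killed by both $\Sq^1$ and $\Sq^2$. A Pontryagin monomial of degree $4n$ reduces to a square $y^2$ with $\deg y=2n$. Since $\Sq^1(y^2)=0$, it takes the same value on $U$ and $U'$. As $2n\equiv2\pmod4$, the Adem relations give
$$y^2=\Sq^{2n}y=\Sq^2\Sq^{2n-2}y+\Sq^1\Sq^{2n-2}\Sq^1y .$$
So $\<y^2,U'\>=0$, which proves the claim.

By Lemma \ref{middle}(3), the classes $\rho(U)$ fill $\Pi_n$. By the claim, the classes $x$ span a subspace of $Q$ of dimension at least $\dim\Pi_n$. This subspace is all of $Q$.
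\end{proof}

\section{The Eilenberg--MacLane Classes}\label{secem}

We now combine the Non-Vanishing Theorem with the Lifting Proposition. The generator of degree $14$ is not covered by them, and it is handled by the manifold $M_1$.

\begin{prop}\label{em}
$\theta N\subset h(\M)$.
\end{prop}

\begin{proof}
For $k\in K'$ let $e_k=t_*b$ be the class given by Theorem \ref{nonvanishing}. Lemma \ref{generators} gives $N=I+\bar C+e_{14}\bar C$. We treat the three terms in turn.

By Proposition \ref{lifting}, $\theta I\subset h(\M)$.

The submodule $\bar C$ is evenly graded, so $\Sq^1$ vanishes on it. Hence so do $\Sq^2\Sq^2=\Sq^1\Sq^2\Sq^1$ and all elements of $A(1)$ of degree other than $0$ and $2$. In particular $\theta\bar C=0$.

Let $c\in\bar C$. By the Cartan formula and the previous paragraph,
$$\theta(e_{14}c)=(\theta e_{14})\,c+y\cdot\Sq^2c\qquad\text{for some }y\in N_{10}.$$
The element $\theta e_{14}$ lies in $\Sq^1N_9$, which is zero by (\ref{low}). By (\ref{low}) and (\ref{ten}), $N_{10}$ is spanned by $h([M_1])$. The element $\Sq^2c$ is killed by $\Sq^1$ and $\Sq^2$, so it equals $h(v)$ for some $v\in\Omega$. Thus $\theta(e_{14}c)$ is either $0$ or $h([M_1]\,v)$, and it lies in $h(\M)$.
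\end{proof}

\section{The Torsion Ideal}\label{secmain}

\begin{thm}\label{main}
For a closed spin manifold $M$ of positive dimension the following are equivalent.
\begin{enumerate}
\item All Pontryagin numbers of $M$ vanish.
\item $M$ is spin cobordant to the mapping torus of an involution.
\item $M$ is spin cobordant to a manifold with a fixed point free circle action.
\end{enumerate}
If $\dim M\ge2$, the involution in (2) can be taken non-trivial, on a connected manifold.
\end{thm}

\begin{proof}
A mapping torus of an involution carries a fixed point free circle action, so (2) implies (3). Bott's theorem \cite{Bott} shows that (3) implies (1).

Assume (1), so that $[M]$ is a torsion class. By Proposition \ref{joker} we have $[M]=x_1+x_2$, with $x_1\in\M$ and $x_2$ an Eilenberg--MacLane class. By (C), $h(x_2)\in\theta N$. Proposition \ref{em} provides $x_3\in\M$ with $h(x_3)=h(x_2)$. The difference $x_2-x_3$ is a torsion class with zero Hurewicz image. By (B) it lies in $\eta\Omega$, which is contained in $\M$. Hence $[M]\in\M$, and (2) holds. The last assertion is Lemma \ref{ideal}(3).
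\end{proof}

The resulting actions have isotropy groups of order at most two. We finish by determining when non-trivial isotropy is unavoidable.

\begin{cor}
A torsion class of $\Omega$ contains a manifold with a free circle action if and only if all its Stiefel--Whitney numbers vanish. Every other torsion class contains a connected manifold with an effective circle action whose isotropy groups are $1$ and $\Z/2$.
\end{cor}

\begin{proof}
A manifold with a free circle action bounds the associated disc bundle, so its Stiefel--Whitney numbers vanish. Conversely, by (B) a torsion class with vanishing Stiefel--Whitney numbers is represented by a product $S^1\times V$. The second statement follows from the first and Theorem \ref{main}.
\end{proof}

By (\ref{ten}), the second case already occurs in dimension $10$.

\end{document}
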